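\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Fam}{\mathcal{N}}
\newcommand{\Julia}{\mathcal{J}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\dist}{\operatorname{dist}}

\title{On rational maps with almost minimal\\ Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Lyapunov exponent $L(f)$ of a rational map of degree $d$ is at least $\frac12\log d$, and by a theorem of A. Zdunik from 1990 equality holds only for Latt\`es maps. We solve the corresponding stability problem. If $d$ is not a square, every $f$ is conjugate to a map lying within $C_d\,(L(f)-\frac12\log d)$ of one of finitely many Latt\`es maps. In every degree a linear estimate holds on compact sets, and the linear rate is optimal. We also compute the lower limit of $L$ at infinity in moduli space. It is the minimum of $\sum\frac{d_j}{d}\log d_j$ over the nontrivial partitions of $d$ satisfying the arithmetic condition $\sum 1/d_j\leqslant 1$, and it is reached along singular perturbations of power maps.
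\end{abstract}

\tableofcontents

\newpage

\section{Introduction}\label{sec:intro}

A rational map $f:\CC\to\CC$ of degree $d\geqslant2$ has a unique \emph{measure of maximal entropy} $\mu_f$, whose support is the Julia set $\Julia(f)$ (see \cite{FLM,Lyu}). The \emph{Lyapunov exponent} of $f$ is
$$L(f)=\int\log\|f'\|\,d\mu_f,$$
where the derivative is measured in the spherical metric. It depends only on the conjugacy class of $f$. It determines the Hausdorff dimension of the measure, through the formula $\dim\mu_f=\log d/L(f)$ (\cite{Man}), and it is a potential of the bifurcation current (\cite{DeM}). General background can be found in \cite{DS}.

Since $\dim\mu_f\leqslant2$, we always have
\begin{equation}\label{EqMin}
L(f)\geqslant\tfrac12\log d .
\end{equation}
A theorem proved by A. Zdunik in 1990 (\cite{Zdu}, see also V. Mayer \cite{May}) says that equality holds exactly for the Latt\`es maps, the quotients of affine maps of complex tori. This leaves the problem of stability: \emph{if $L(f)$ is close to $\frac12\log d$, must $f$ be close to a Latt\`es map, and how close?} We know of no earlier quantitative form of Zdunik's theorem. There are two difficulties. The moduli space is not compact, so almost extremal maps might escape to infinity. Moreover the Latt\`es maps lie in the support of the bifurcation measure (X. Buff and A. Epstein \cite{BE}, X. Buff and T. Gauthier \cite{BG}), so that nearby maps have very different dynamics.

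The behavior at infinity has been studied by non-archimedean methods. C. Favre and J. Rivera-Letelier (\cite{FRL2}) showed that a tame non-archimedean map with zero exponent, if it does not have potential good reduction, acts on its Julia set as a piecewise affine map of a segment. Applications to degenerating complex maps are given there and by C. Favre (\cite{Fav}), and the passage from sequences of complex maps to their non-archimedean limits is developed by C. Favre and C. Gong (\cite{FG}). Y. Luo (\cite{Luo}) had found the same structure in hyperbolic components that degenerate with bounded multipliers. The model is the family $z^{d_1}+\lambda/z^{d_2}$ of C. McMullen (\cite{McM}), whose Julia set is a Cantor set of circles when $1/d_1+1/d_2<1$ and $\lambda$ is small. However, the non-archimedean exponent is the limit of $L$ divided by a quantity which tends to infinity. It does not distinguish between the finite values of $L$, and these are what the stability problem is about.

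Our first result, Theorem A, gives the exact lower limit of $L$ at infinity. It is larger than $\frac12\log d$ precisely when $d$ is not a square. The proof is elementary and does not rely on the works just quoted. Its main point is a choice of coordinate: we put $0$ and $\infty$ at a pair of points where the Arakelov--Green function of $\mu_f$ is minimal. Then $L(f)$ is bounded below by an explicit average over the unit circle.

Our main result, Theorem B, says that the excess $L(f)-\frac12\log d$ controls linearly the distance from $f$ to the Latt\`es maps. This holds on compact sets in every degree, and globally, up to conjugation, when $d$ is not a square. The linear rate cannot be improved.

The paper is arranged as follows. Section \ref{sec:def} contains a formula for $L$, the choice of coordinate, and the facts we need about Latt\`es maps. In Section \ref{sec:infinity} we state Theorem A. We prove the lower bound by finding long annuli (Subsection \ref{subsec:lower}) and the upper bound by an explicit construction (Subsection \ref{subsec:upper}). In Section \ref{sec:stability} we state Theorem B. We compare the excess with the displacement of the critical orbits (Subsection \ref{subsec:excess}), and then compare this displacement with the distance (Subsection \ref{subsec:rigidity}). Section \ref{sec:examples} describes some low degrees.

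\section{The Lyapunov exponent and its properties}\label{sec:def}

\subsection{A formula for the Lyapunov exponent}

The space $\Rat_d$ of rational maps of degree $d\geqslant2$ is an open subset of $\mathbb{P}^{2d+1}$. We give it the Fubini--Study distance, and we denote by $\Lat_d\subset\Rat_d$ the set of Latt\`es maps. A sequence in $\Rat_d$ \emph{degenerates} if it has no subsequence which converges in $\Rat_d$ after conjugation by M\"obius maps. Equivalently, it leaves every compact subset of the moduli space $\Rat_d/\mathrm{PGL}_2(\C)$.

We write $\sigma(a,b)=|a-b|/\sqrt{(1+|a|^2)(1+|b|^2)}$ for the chordal distance and $\omega$ for the spherical probability measure, and we normalize $dd^c$ by $dd^c\log|z|=\delta_0$. The following known facts will be used.

\begin{description}
\item[(F1)] The measure $\mu_f$ is invariant, $\mu_{f^k}=\mu_f$, and $f^*\mu_f=d\,\mu_f$ (\cite{FLM,Lyu}). Thus, counting preimages with multiplicity,
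$$\int\varphi\,d\mu_f=\frac1d\int\sum_{f(z)=w}\varphi(z)\,d\mu_f(w).$$
\item[(F2)] We have $\mu_f=\omega+dd^cG_f$, where $G_f(z)$ is locally H\"older continuous in $(f,z)$. Indeed $G_f=\sum_{j\geqslant0} d^{-j}u_f\circ f^j$ with $u_f(z)$ smooth in $(f,z)$ (see \cite{DS}), and a displacement of size $\varepsilon$ changes the $j$-th term by $O(d^{-j}\min(1,C^j\varepsilon))$. In particular $\mu_f$ has no atoms and depends continuously on $f$, and $a\mapsto\int\log\sigma(a,w)\,d\mu_f(w)$ is finite and continuous.
\item[(F3)] The function $L$ is continuous on $\Rat_d$ (\cite{Man,DeM}). It satisfies (\ref{EqMin}), with equality exactly on $\Lat_d$ (\cite{Zdu,May}).
\end{description}

\begin{lem}\label{LemFormula}
Let $q=q(z)\,dz^{\ell}$ be a nonzero meromorphic $\ell$-differential on $\CC$, with $\ell\geqslant1$, and consider the rational function
$$R_{f,q}(w)=\prod_{f(z)=w}\frac{f^*q}{q}(z).$$
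Then $\ell d\,L(f)=\int\log|R_{f,q}|\,d\mu_f$.
\end{lem}

\begin{proof}
Let $\varphi$ be the logarithm of the spherical norm of $q$. It is integrable by \textbf{(F2)}, and $\log|f^*q/q|=\ell\log\|f'\|+\varphi\circ f-\varphi$. Integrate and use \textbf{(F1)}.
\end{proof}

We will take $q=dz/z$ at infinity in moduli space. Near a Latt\`es map we will take the differential which defines its flat metric.

\subsection{Balanced coordinates}

\begin{defn}[Balanced map]
A rational map $f$ is balanced if
$$\int\log|w|\,d\mu_f(w)=0\qquad\text{and}\qquad\int\log|w-u|\,d\mu_f(w)\geqslant\log^+|u|\quad\text{for every }u\in\C .$$
\end{defn}

The iterates of a balanced map are balanced.

\begin{lem}\label{LemBalanced}
Every $f\in\Rat_d$ is conjugate to a balanced map. If $f$ is balanced and $R\neq0$ is a rational function without poles in $\C^*$, then
$$\int\log|R|\,d\mu_f\geqslant\frac1{2\pi}\int_0^{2\pi}\log|R(e^{i\vartheta})|\,d\vartheta .$$
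\end{lem}

\begin{proof}
For $a\neq b$ in $\CC$ let
$$\Gamma(a,b)=\int\log\frac{\sigma(a,w)\,\sigma(b,w)}{\sigma(a,b)}\,d\mu_f(w).$$
Up to a constant this is the Arakelov--Green function of $\mu_f$ (see \cite{BR}). By \textbf{(F2)} it is continuous and tends to $+\infty$ along the diagonal, so it has a minimum. A M\"obius map $\gamma$ satisfies
$$\sigma(\gamma a,\gamma b)^2=\sigma(a,b)^2\,\|\gamma'(a)\|\,\|\gamma'(b)\|,$$
hence a change of coordinate alters $\Gamma$ only by an additive constant. We may therefore assume that the minimum is at $(0,\infty)$.

Put $p(u)=\int\log|w-u|\,d\mu_f(w)$. After a dilation we also have $p(0)=0$. For $u\in\C^*$ a direct computation gives
$$0\leqslant\Gamma(u,\infty)-\Gamma(0,\infty)=p(u),\qquad 0\leqslant\Gamma(0,u)-\Gamma(0,\infty)=p(u)-\log|u|,$$
so $f$ is balanced.

For the second assertion write $R(w)=cw^k\prod(w-u_i)$ with $k\in\Z$ and $u_i\in\C^*$. The two sides of the inequality are $\log|c|+\sum p(u_i)$ and $\log|c|+\sum\log^+|u_i|$.
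\end{proof}

\subsection{Known examples: the Latt\`es maps}\label{subsec:lattes}

We recall the description of the extremal maps from \cite{Mil}. For every $g\in\Lat_d$ there are a torus $\T=\C/\Lambda$, a quotient map $\Theta:\T\to\CC$ by a cyclic group of rotations of order $\ell\in\{2,3,4,6\}$, and an affine map of $\T$ such that
$$g(\Theta(u))=\Theta(au+b),\qquad |a|^2=d .$$
The measure $\mu_g$ is the image of normalized area.

Let $\nu(x)$ be the local degree of $\Theta$ above $x$. The set $P=\{\nu\geqslant2\}$ is the postcritical set of $g$. It has four points if $\ell=2$ and three points otherwise, and
$$\nu(g(x))=\nu(x)\deg_xg\qquad\text{for every }x\in\CC .$$
In particular $g^{-1}(P)$ contains $P$ and all the critical points. We denote by $P_0$ the set of periodic points in $P$. They are repelling, $\nu$ is constant along their cycles, and $g^4$ maps $g^{-1}(P)$ into $P_0$. The differential $du^\ell$ descends to an $\ell$-differential $q$ on $\CC$ which satisfies
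$$g^*q=a^\ell q,\qquad \operatorname{div}q=-\ell Q,\qquad\text{where}\quad Q=\sum_{p\in P}\Big(1-\frac1{\nu(p)}\Big)[p].$$

The map $g$ is \emph{flexible} if $\ell=2$ and $a\in\Z$, which forces $d$ to be a square. In that case varying the lattice gives a holomorphic family of Latt\`es maps, with the same combinatorics, in which the four points of $P$ move independently. Otherwise $g$ is \emph{rigid}.

\section{The Lyapunov exponent at infinity}\label{sec:infinity}

\subsection{The arithmetic condition: Theorem A}

Let $L_\infty(d)$ be the infimum of $\liminf L(f_n)$ over all degenerating sequences $(f_n)$ in $\Rat_d$.

\begin{thmA}
For every $d\geqslant2$,
$$L_\infty(d)=\min\ \sum_{j=1}^m\frac{d_j}{d}\log d_j,$$
where $\min\emptyset=+\infty$ and the minimum is taken over the lists of positive integers satisfying the following arithmetic condition.
\begin{equation}\label{EqStar}
m\geqslant2,\qquad d_1+\dots+d_m=d,\qquad\frac1{d_1}+\dots+\frac1{d_m}\leqslant1 .
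\tag{$\star$}
\end{equation}
\end{thmA}

The minimum is easy to evaluate.

\begin{rem}\label{RemValue}
By the Cauchy--Schwarz inequality, (\ref{EqStar}) implies $m^2\leqslant d$. So $L_\infty(2)=L_\infty(3)=+\infty$. For $d\geqslant4$ let $m_0=\lfloor\sqrt d\rfloor$ and write $d=km_0+r$ with $0\leqslant r<m_0$. The partition into $m_0$ parts equal to $k$ or $k+1$ satisfies (\ref{EqStar}), because $k\geqslant m_0$. By convexity of $x\log x$, it is minimizing among all partitions into at most $m_0$ parts. Hence
$$L_\infty(d)=\frac{(m_0-r)\,k\log k+r\,(k+1)\log(k+1)}{d}\geqslant\log\frac d{m_0}.$$
It follows that $L_\infty(d)=\frac12\log d$ if $d$ is a square, and $L_\infty(d)>\frac12\log d$ otherwise.
\end{rem}

\begin{rem}
The set $\{L\leqslant B\}$ is compact in moduli space if $B<L_\infty(d)$, and it is not compact if $B>L_\infty(d)$. The appearance of condition (\ref{EqStar}) in degenerations with bounded exponent, and its consequence for $d\leqslant3$, go back to the non-archimedean results of \cite{FRL2,Fav,Luo}. What Theorem A adds is the value of the threshold.
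\end{rem}

\subsection{Long annuli: Proof of Theorem A}\label{subsec:lower}

We first prove the lower bound. In this subsection and the next, $\C^*$ carries the cylindrical metric $|dz|/|z|$. We put
$$Df(z)=\left|\frac{zf'(z)}{f(z)}\right|,\qquad R_f=R_{f,\,dz/z},\qquad S_f=f\big(\Crit(f)\cup\{0,\infty\}\big).$$
The rational function $zf'(z)/f(z)$ has degree at most $2d$. On $f^{-1}(\C^*)$ it is finite, and it vanishes exactly at the points of $\Crit(f)\cup\{0,\infty\}$. Therefore $R_f$ has no poles in $\C^*$. Its zeros there are the points of $S_f\cap\C^*$, with total multiplicity at most $2d$. By Jensen's formula, the function
$$M_f(t)=\frac1{2\pi}\int_0^{2\pi}\log|R_f(e^{t+i\vartheta})|\,d\vartheta$$
is convex and piecewise affine with integer slopes, and its corners are the numbers $\log|u|$ with $u\in S_f\cap\C^*$. Lemmas \ref{LemFormula} and \ref{LemBalanced} give
\begin{equation}\label{EqKey}
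d\,L(f)\geqslant M_f(0)\qquad\text{if $f$ is balanced.}
\end{equation}

We call $w\in\C^*$ \emph{$\delta$-regular} for $f$ if its distance to $S_f\cap\C^*$ is at least $\delta$. We always take $0<\delta\leqslant1$.

\begin{lem}\label{LemBasic}
For every $f\in\Rat_d$ the following hold.
\begin{description}
\item[(i)] Let $w$ be $\delta$-regular and $f(z)=w$. The inverse branch sending $w$ to $z$ is univalent on the disk of center $w$ and radius $\delta$, with values in $\C^*$. Its image contains the Euclidean disk of center $z$ and radius $\delta|z|/(4Df(z))$. In particular $Df(z)\geqslant\delta/4$.
\item[(ii)] We have $\log|R_f(w)|\leqslant M_f(\log|w|)+2d\log2$ on $\C^*$, and $\log|R_f(w)|\geqslant M_f(\log|w|)-C(d,\delta)$ if $w$ is $\delta$-regular.
\item[(iii)] The function $M_f$ attains its minimum on a closed interval $I_f$, possibly unbounded or reduced to a point, and $M_f(t)\geqslant\dist(t,I_f)-C(d)$. The set $A_f=\{w:\log|w|\in\operatorname{int}I_f\}$ does not meet $S_f$.
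\item[(iv)] If $w$ and $w'$ are $\delta$-regular, every preimage of $w$ is at distance at most $C(d,\delta)\,(1+|\log|w/w'||)$ from some preimage of $w'$.
\end{description}
\end{lem}

\begin{proof}
The disk in \textbf{(i)} contains no critical value and neither $f(0)$ nor $f(\infty)$. So the branch exists and omits $0$ and $\infty$, and the rest is Koebe's one-quarter theorem.

For \textbf{(ii)}, the difference $\log|R_f(w)|-M_f(\log|w|)$ is the sum, over the zeros $u\in\C^*$ of $R_f$, of the numbers $\log\big(|w-u|/\max(|w|,|u|)\big)$. Each is at most $\log2$, and is bounded below in terms of $\delta$ if $w$ is $\delta$-regular.

Every circle centered at $0$ contains a $\delta$-regular point, for some $\delta$ depending only on $d$. So \textbf{(i)} and \textbf{(ii)} give $M_f\geqslant-C(d)$. Now \textbf{(iii)} follows, since the slopes of $M_f$ outside $I_f$ are nonzero integers and there is no corner in the interior of $I_f$.

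For \textbf{(iv)}, consider the union of the closed disks of radius $\delta'=\delta/(8d)$ centered on $S_f\cap\C^*$. Its components have diameter at most $\delta/2$, so they neither contain nor surround $w$ or $w'$. Follow a shortest path from $w$ to $w'$, going around these components when we meet them. This gives a path of $\delta'$-regular points of length at most $|\log|w/w'||+2\pi$. Lift it and apply \textbf{(i)}.
\end{proof}

The next lemma applies (\ref{EqKey}) to the iterates of $f$.

\begin{lem}\label{LemPreimages}
Given $d$, $B$ and $k\geqslant1$, there is a constant $C\geqslant1$ with the following property. If $f\in\Rat_d$ is balanced and $L(f)\leqslant B$, there is a point $w$ on the unit circle such that, for $0\leqslant j\leqslant k$ and every $z\in f^{-j}(w)$:
\begin{itemize}
\item $z$ is $1/C$-regular for $f$;
\item $Df\leqslant C$ on $f^{-1}(z)$;
\item $\dist(\log|z|,I_f)\leqslant C$.
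\end{itemize}
\end{lem}

\begin{proof}
All constants below depend only on $d$, $B$ and $k$. The set $S=\bigcup_{j=0}^{k}f^j(S_f)$ has at most $2d(k+1)$ points and contains $S_{f^j}$ for $1\leqslant j\leqslant k+1$. Choose $w$ on the unit circle at distance at least $\delta=\delta(d,k)$ from $S\cap\C^*$.

For $1\leqslant j\leqslant k+1$, inequality (\ref{EqKey}) gives $M_{f^j}(0)\leqslant jd^jB$. By Lemma \ref{LemBasic}, the sum of $\log Df^j(z)$ over $z\in f^{-j}(w)$ is bounded above while each term is bounded below. Hence
$$1/C_1\leqslant Df^j(z)\leqslant C_1\qquad\text{for }z\in f^{-j}(w),\quad 0\leqslant j\leqslant k+1 .$$
Let $z\in f^{-j}(w)$ with $j\leqslant k$. By Lemma \ref{LemBasic} \textbf{(i)}, some disk of definite radius around $z$ is mapped by $f^j$ into the disk of radius $\delta$ around $w$. It misses $S_f$, because $f^j(S_f)\subset S$. This is the first assertion. The chain rule gives $Df\leqslant C_1^2$ on $f^{-1}(z)$. So $|R_f(z)|$ is bounded above, and the last assertion follows from Lemma \ref{LemBasic} \textbf{(ii)} and \textbf{(iii)}.
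\end{proof}

Given round annuli $A_n$ centered at $0$, we say that a sequence of points $w_n\in A_n$ is \emph{deep} if the distance from $w_n$ to $\C^*\setminus A_n$ tends to infinity. The following fact is classical.

\begin{lem}\label{LemAnnulus}
Let $\psi_n:A_n\to\C^*$ be univalent, and assume that the images of the concentric circles have winding number $e\in\{0,1,-1\}$ around $0$. Then $\zeta_n\psi_n'(\zeta_n)/\psi_n(\zeta_n)\to e$ for every deep sequence $(\zeta_n)$.
\end{lem}

\begin{proof}
The maps $\zeta\mapsto\psi_n(\zeta_n\zeta)/\psi_n(\zeta_n)$ fix $1$, and by Koebe's theorem they are uniformly Lipschitz on compact subsets of $\C^*$ for the cylindrical metric. Every limit is constant or an injective holomorphic self-map of $\C^*$, and it has winding number $e$. So it is $\zeta\mapsto\zeta^e$.
\end{proof}

\begin{pro}\label{ProLower}
Let $(f_n)$ be a degenerating sequence of balanced maps with $L(f_n)\leqslant B$. After passing to a subsequence, there is a list $(d_1,\dots,d_m)$ satisfying (\ref{EqStar}) such that:
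\begin{itemize}
\item the modulus of $A_{f_n}$ tends to infinity;
\item the preimage of $A_{f_n}$ consists of $m$ annuli separating $0$ from $\infty$, which cover it with degrees $d_1,\dots,d_m$;
\item $\liminf L(f_n)\geqslant\sum_j\frac{d_j}{d}\log d_j$.
\end{itemize}
\end{pro}

\begin{proof}
Write $I_n=I_{f_n}$ and $A_n=A_{f_n}$. Fix $k\geqslant4$, let $w_n$ be given by Lemma \ref{LemPreimages}, and put
$$N_n=\max\big\{|\log|z||\ :\ f_n(z)=w_n\big\}.$$

\emph{Step 1. The annuli are long.} Suppose that $N_n$ is bounded along a subsequence. The $d$ inverse branches of $f_n$ are defined on a disk of fixed radius around $w_n$, and their derivatives at $w_n$ are bounded above and below. After extraction they converge to $d$ univalent maps with disjoint images. We may also assume that $f_n$ converges in $\mathbb{P}^{2d+1}$. Then it converges locally uniformly, off a finite set, to a rational map $f$ of degree at most $d$. The $d$ limits are inverse branches of $f$. So $\deg f=d$ and $f_n\to f$ in $\Rat_d$, a contradiction. Hence $N_n\to\infty$. By Lemma \ref{LemPreimages}, the length of $I_n$ is at least $N_n-2C$.

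\emph{Step 2. The lower bound.} Since $A_n$ misses $S_{f_n}$, its preimage is a union of annuli $B_{n,1},\dots,B_{n,m}\subset\C^*$. Each $B_{n,j}$ is the image of a round annulus by a univalent map $\psi_{n,j}$ with $f_n\circ\psi_{n,j}(\zeta)=\zeta^{d_j}$. We pass to a subsequence on which $m$, the degrees $d_j$ and the winding numbers $e_j$ of $\psi_{n,j}$ are constant. These data do not depend on $k$, and $\sum d_j=d$.

By Lemma \ref{LemAnnulus}, at the preimages in $B_{n,j}$ of a deep sequence, $Df_n$ tends to $d_j$ if $e_j=\pm1$ and to $+\infty$ if $e_j=0$. The mean of $\log|R_{f_n}|$ on any concentric circle in $A_n$ is $\min M_{f_n}$, which is at most $d\,L(f_n)\leqslant dB$ by (\ref{EqKey}). Hence no $e_j$ vanishes, and
$$d\,\liminf L(f_n)\geqslant\lim\,(\min M_{f_n})=\sum_jd_j\log d_j .$$

\emph{Step 3. An affine model.} It remains to check (\ref{EqStar}), and for this we may extract further. Call $\log|z|/N_n$ the \emph{height} of $z$. We may assume that $I_n/N_n$ converges to a closed interval $I$. It contains $0$ and one of the points $\pm1$.

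Points whose heights tend to some $t\in\operatorname{int}I$ form a deep sequence. By Lemma \ref{LemBasic} \textbf{(iv)}, their preimages have bounded heights. Integrating the estimate of Lemma \ref{LemAnnulus} and extracting, we find affine maps
$$\gamma_j(t)=c_j+\frac{e_j}{d_j}\,t,\qquad 1\leqslant j\leqslant m,$$
with the following property: if the height of $z_n$ tends to $t\in\operatorname{int}I$, then the heights of its preimages in $B_{n,j}$ tend to $\gamma_j(t)$. As $B_{n,j}$ separates $0$ from $\infty$, it contains for large $n$ the circle of any given height in $\gamma_j(\operatorname{int}I)$. So the intervals $\gamma_j(I)$ have disjoint interiors.

Now let $z_n$ be $1/C$-regular, with height tending to some $t\in I$. Then the set of heights of $f_n^{-1}(z_n)$ converges to $\{\gamma_1(t),\dots,\gamma_m(t)\}$. When $t$ is an endpoint of $I$, this is seen by comparing $z_n$ with a point of height $t'\in\operatorname{int}I$ through Lemma \ref{LemBasic} \textbf{(iv)}, and letting $t'\to t$. Applying this inductively to the points of Lemma \ref{LemPreimages}, we obtain
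\begin{equation}\label{EqWords}
\max_j|\gamma_j(0)|=1,\qquad \gamma_{j_1}\circ\dots\circ\gamma_{j_i}(0)\in I\quad\text{whenever }i\leqslant k .
\end{equation}

\emph{Step 4. The inequality $\rho:=\sum1/d_j\leqslant1$.} Let $H_i$ be the convex hull of the images of $0$ under the compositions of at most $i$ maps $\gamma_j$, the empty composition included. By (\ref{EqWords}) we have $|H_1|\geqslant1$ and $H_i\subset I$ for $i\leqslant k$. Moreover $H_i\subset[-i,i]$, since the $\gamma_j$ are $1$-Lipschitz. For $i<k$, the intervals $\gamma_j(H_i)$ lie in $H_{i+1}$ and have disjoint interiors, so $|H_{i+1}|\geqslant\rho|H_i|$. Therefore $\rho^{k-1}\leqslant2k$. Since $k$ is arbitrary, $\rho\leqslant1$.

\emph{Step 5. The inequality $m\geqslant2$.} Suppose that $m=1$. The fixed point $t_*$ of $\gamma_1$ is not $0$, and by symmetry we may assume $t_*>0$. The points
$$t_i=\gamma_1^i(0)=t_*\big(1-(e_1/d)^i\big),\qquad 0\leqslant i\leqslant4,$$
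belong to $I$. It follows that $t_2,t_3\in\operatorname{int}I$, and $0<t_2<t_4$.

For large $n$, the preimage under $f_n^2$ of the circle of height $t_2$ is a single Jordan curve, which separates $0$ from $\infty$ and has height $t_4+o(1)$. Let $W$ be its complementary component containing $0$. Since $\gamma_1^2$ is increasing, $f_n^2$ maps $W$ onto the disk $\{\log|z|<t_2N_n\}\subset W$. So $W$ lies in the Fatou set, and $\mu_{f_n}$ is supported in $\{|z|>1\}$. This contradicts $\int\log|z|\,d\mu_{f_n}=0$.
\end{proof}

Together with Lemma \ref{LemBalanced}, this proves that $L_\infty(d)$ is at least the minimum in Theorem A.

\subsection{Construction of extremal sequences: Proof of Theorem A}\label{subsec:upper}

Let $(d_1,\dots,d_m)$ satisfy (\ref{EqStar}). Notice that $2\leqslant d_j\leqslant d-2$. There are points $0<x_1<\dots<x_{m-1}<1$ and a continuous function $\tau:\R\to\R$, affine with slopes $d_1,-d_2,d_3,\dots$ on the $m$ successive intervals they delimit, such that:
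\begin{itemize}
\item $\tau(0)=0$, and $\tau(1)$ equals $0$ if $m$ is even and $1$ if $m$ is odd;
\item $\tau(x_j)\geqslant1$ for odd $j$, and $\tau(x_j)\leqslant0$ for even $j$.
\end{itemize}
Indeed, take $\tau(x_1)=1+y$ where $y\,(1/d_1+1/d_2)=1-\sum1/d_j$, and let the other values $\tau(x_j)$ be alternately $0$ and $1$. For large $s>0$ we add poles and zeros to $z^{d_1}$ along concentric circles:
$$f_s(z)=z^{d_1}\prod_{j=1}^{m-1}\Big(1-\big(e^{-sx_j}z\big)^{d_j+d_{j+1}}\Big)^{(-1)^j}.$$
Counting zeros shows that $\deg f_s=d$. Maps of this form appear in \cite{FRL1} over non-archimedean fields, and in \cite{QYY} as models for Cantor sets of circles. Here equality in (\ref{EqStar}) is allowed, and we do not need $f_s$ to be hyperbolic.

\begin{pro}\label{ProUpper}
As $s\to+\infty$, the maps $f_s$ degenerate and
$$\limsup L(f_s)\leqslant\sum_j\frac{d_j}{d}\log d_j .$$
\end{pro}

\begin{proof}
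All constants are independent of $s$. Suppose that $\log|z|/s$ is in the $j$-th interval and that $\log|z|$ is at distance at least $K\geqslant1$ from every $sx_i$. Then $f_s(z)$ is a monomial of degree $\pm d_j$ times $1+O(e^{-K})$, and
\begin{equation}\label{EqMonomial}
\log|f_s(z)|=s\,\tau\big(\log|z|/s\big)+O(e^{-K}),\qquad Df_s(z)=d_j+O(e^{-K}).
\end{equation}
Since $d_1,d_m\geqslant2$, there is $K_0$ such that the complement of the annulus $\{-K_0\leqslant\log|z|\leqslant s+K_0\}$ is forward invariant. So $\Julia(f_s)$ lies in this annulus.

Let $Y_K=\{K<\log|w|<s-K\}$, with $K$ large. For $w\in Y_K$, the equation $s\tau(t/s)=\log|w|$ has one solution for each of the $m$ intervals, at distance at least $K/d$ from every $sx_i$. By Rouch\'e's theorem, $w$ has $d_j$ preimages near the circle corresponding to the $j$-th solution. These are all its preimages, and so
\begin{equation}\label{EqMiddle}
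\log|R_{f_s}(w)|=\sum_jd_j\log d_j+O(e^{-K/d})\qquad\text{on }Y_K .
\end{equation}
The slopes of $M_{f_s}$ have absolute value at most $2d$. Hence (\ref{EqMiddle}) for one fixed $K$, together with Lemma \ref{LemBasic} \textbf{(ii)}, shows that $\log|R_{f_s}|$ is bounded above on $\Julia(f_s)$ uniformly in $s$.

We claim that $\mu_{f_s}(Y_K)\to1$ for every fixed $K$. The complement of $Y_K$ consists of two closed disks. By (\ref{EqMonomial}), for large $s$ each of them is mapped into one of the two complementary disks of $Y_{dK+1}$. On each of them $f_s$ is the $d_1$-th or $d_m$-th power of a univalent map, so it is at most $(d-2)$-to-one. Thus, for fixed $k$ and large $s$, the map $f_s^k$ is at most $(d-2)^k$-to-one on each disk. By \textbf{(F1)},
$$1-\mu_{f_s}(Y_K)\leqslant2\,(1-2/d)^k,$$
which proves the claim. The bound on $L(f_s)$ now follows from Lemma \ref{LemFormula}, letting first $s$ and then $K$ tend to infinity.

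Finally, every point of $Y_K$ has at least two preimages on each side of the annulus $\{|\log|z|-sx_1|<K/d-1\}$. So each side has measure at least $1/d$ for large $s$. In any coordinate, an annulus of large modulus has a complementary component of small spherical diameter. If conjugates of the $f_s$ converged to some $f\in\Rat_d$ along a sequence $s\to\infty$, then $\mu_f$ would have an atom, contrary to \textbf{(F2)}.
\end{proof}

This completes the proof of Theorem A.

\section{Stability of the minimum}\label{sec:stability}

\subsection{The linear estimate: Theorem B}

\begin{thmB}
Let $d\geqslant2$.
\begin{description}
\item[(i)] For every compact set $\mathcal{K}\subset\Rat_d$ there is $c>0$ such that
$$L(f)-\tfrac12\log d\geqslant c\,\dist(f,\Lat_d)\qquad\text{for every }f\in\mathcal{K}.$$
\item[(ii)] If $d$ is not a square, there are a constant $C_d$ and finitely many Latt\`es maps $g_1,\dots,g_r$ such that every $f\in\Rat_d$ is conjugate to a map $\widetilde f$ with
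$$\min_i\,\dist(\widetilde f,g_i)\leqslant C_d\,\big(L(f)-\tfrac12\log d\big).$$
\item[(iii)] Every Latt\`es map with four postcritical points has a neighborhood on which $L(f)-\frac12\log d\leqslant C\dist(f,\Lat_d)$ for some constant $C$.
\end{description}
\end{thmB}

\begin{rem}
Maps as in \textbf{(iii)} exist in every degree: take $\Lambda=\Z+\Z\sqrt{-d}$, $a=\sqrt{-d}$, $b=0$ and $\ell=2$. So the linear rate is always optimal. Our constants come from compactness arguments and are not explicit.
\end{rem}

\begin{rem}
Since $\dim\mu_f=\log d/L(f)$ and the distance is bounded, the excess $L(f)-\frac12\log d$ can be replaced throughout by $2-\dim\mu_f$, with other constants.
\end{rem}

\begin{rem}
If $d=m^2$, then \textbf{(ii)} fails because of the flexible Latt\`es maps. In that case Proposition \ref{ProLower} describes the minimizing sequences. Up to conjugation and extraction, such a sequence either converges to a Latt\`es map, or degenerates with the list $(m,\dots,m)$. By Proposition \ref{ProUpper}, the second case also occurs for maps having a super-attracting fixed point.
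\end{rem}

We now set up the proof. Fix $g_0\in\Lat_d$. If $g_0$ is rigid, let $\Fam$ be the family of its conjugates by M\"obius maps close to the identity, parametrized by the positions of three postcritical points. If $g_0$ is flexible, let $\Fam$ be a small piece of its flexible family, parametrized by the positions of the four postcritical points.

We work in an affine chart of $\Rat_d$ around $g_0$, with its Euclidean norm. The notation of Subsection \ref{subsec:lattes} applies to every $g\in\Fam$, and all these objects vary continuously with $g$.

\subsection{The excess and the critical orbits: Proof of Theorem B}\label{subsec:excess}

Let $g\in\Fam$, let $f$ be close to $g$, and put $\varepsilon=|f-g|$. Every $p\in P_0$ has a continuation $p_f$ as a repelling periodic point of $f$. For every critical point $c$ of $f$, the point $f^4(c)$ is close to a unique $p(c)\in P_0$. We measure the failure of the critical relations of $g$ by
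$$\eta(f)=\sum_{c}\sigma\big(f^4(c),p(c)_f\big)^{2/\nu(p(c))},$$
where the critical points are counted with multiplicity.

\begin{pro}\label{ProExcess}
There are $\theta>0$ and $C\geqslant1$ such that, for $g\in\Fam$ close to $g_0$ and $\varepsilon$ small,
$$\frac{\eta(f)}{C}-C\varepsilon^{1+\theta}\leqslant L(f)-\tfrac12\log d\leqslant C\eta(f)+C\varepsilon^{1+\theta}.$$
\end{pro}

All the estimates of this subsection are uniform in $g$. Near a point of $\Theta^{-1}(P)$ we denote by $u$ the flat coordinate centered at that point. Then $w=u^{\nu(p)}$ is a holomorphic coordinate near $p\in P$. Let $\Omega(t)$ be the image under $\Theta$ of the disks $\{|u|<t\}$. We fix $r>0$ so small that the disks of radius $4dr$ are embedded and disjoint in $\T$. For a suitable constant $\kappa>0$, the function $U_0=\kappa|u|^2$ satisfies
$$dd^cU_0=\mu_g\ \text{ on }\Omega(4dr),\qquad U_0\circ g=d\,U_0\ \text{ on }\Omega(3r).$$

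By \textbf{(F2)} we have $G_f-G_g=O(\varepsilon^\theta)$ for some $\theta>0$. We take $\theta\leqslant1/3$, so that $U_0$ is also $\theta$-H\"older. On the component of $\Omega(4dr)$ containing $p$, put
$$U=U_0+G_f-G_g+k_p,$$
where the constants $k_p=O(\varepsilon^\theta)$ are chosen below. Then $dd^cU=\mu_f$. Since $f^*\mu_f=d\,\mu_f$, the function
$$h=U\circ f-d\,U$$
is harmonic on $\Omega(2r)$, and it is $O(\varepsilon^\theta)$. The linear map $(k_p)\mapsto(k_{g(p)}-dk_p)$ is invertible because $d>1$. So we can choose the $k_p$ in such a way that
\begin{equation}\label{EqNormal}
h(p)=0\qquad\text{for every }p\in P .
\end{equation}
Consequently, on $\Omega(r)$ the function $h$ is the real part of a holomorphic function $H$ with $|H|\leqslant C\varepsilon^\theta|w|$.

For a divisor $E=\sum m_i[y_i]$ we write $U(E)=\sum m_iU(y_i)$. Let $V_j=\sum_c[f^j(c)]$, where $c$ runs over the critical points of $f$ with multiplicity.

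\begin{lem}\label{LemFirstOrder}
We have $L(f)-\frac12\log d=d^{-4}\,U(V_4)+O(\varepsilon^{1+\theta})$.
\end{lem}

\begin{proof}
Let $q$ be the flat differential of $g$ and put $F=a^{-\ell d}R_{f,q}$. By Lemma \ref{LemFormula},
$$\ell d\,\big(L(f)-\tfrac12\log d\big)=\int\log|F|\,d\mu_f .$$
The divisor of $f^*q/q$ is $\ell\,(V_0-f^*Q+Q)$, so
$$\operatorname{div}F=\ell\,(V_1+f_*Q-dQ).$$
It is supported in $\Omega(r/4)$ for small $\varepsilon$. By (\ref{EqNormal}) we have $U(f_*Q-dQ)=0$, hence $U(\operatorname{div}F)=\ell\,U(V_1)$.

Outside $\overline{\Omega(r/4)}$, the function $F$ depends holomorphically on $f$, and it equals $1$ when $f=g$. Therefore, outside $\Omega(r/2)$,
$$\log F=\varphi+O(\varepsilon^2),$$
where $\varphi$ is the derivative of $F$ at $g$ in the direction $\dot f=f-g$. On the same set $\log|F|$ is $O(\varepsilon)$ in the $C^2$ norm.

Let $\chi$ be a smooth function of $|u|$, equal to $1$ on $\Omega(r)$ and supported in $\Omega(2r)$. The distributions
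$$T_f=\mu_f-dd^c(\chi U)\qquad\text{and}\qquad T_g=\mu_g-dd^c(\chi U_0)$$
vanish on $\Omega(r)$. Since $U$ is continuous and $dd^c\log|F|=\operatorname{div}F$, integration by parts gives
$$\int\log|F|\,d\mu_f=\ell\,U(V_1)+\langle T_f,\log|F|\rangle .$$
The difference $T_f-T_g$ is the $dd^c$ of a function of size $O(\varepsilon^\theta)$. Cutting $\log|F|$ off inside $\Omega(r)$, we deduce
$$\langle T_f,\log|F|\rangle=\operatorname{Re}\,\langle T_g,\varphi\rangle+O(\varepsilon^{1+\theta}).$$

We claim that $\langle T_g,\varphi\rangle=0$. Consider the meromorphic vector field $\xi=\dot f/g'$ and its lift $X(u)\,\partial_u$ to $\T$. The first variation of $\log(f^*q/q)$ is the Lie derivative of $q$ along $\xi$ divided by $q$, which lifts to $\ell X'(u)$. For generic $u$, the map $\Theta$ sends the solutions $v\in\T$ of $av+b=u$ bijectively onto $g^{-1}(\Theta(u))$. Hence
$$\varphi\circ\Theta=Z',\qquad\text{where}\quad Z(u)=\ell a\sum_{av+b=u}X(v).$$
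The function $Z$ is elliptic, with poles only in $\Theta^{-1}(P)$. On the other hand, $T_g$ lifts to a constant multiple of $\big(1-\frac14\Delta(\chi|u|^2)\big)\,dA$.

Let $\T'$ be the torus with the disks $\{|u|<r\}$ removed, and let $\beta$ be the sum of the constant Laurent coefficients of $Z'$ at their centers. Stokes' formula gives
$$\int_{\T'}Z'\,dA=-\pi r^2\beta .$$
Around each center, the function $\frac14\Delta(\chi|u|^2)$ is radial, has integral zero, and equals $1$ on $\{|u|<r\}$. So we also have
$$\int_{\T'}Z'\cdot\tfrac14\Delta(\chi|u|^2)\,dA=-\pi r^2\beta .$$
This proves the claim. We have obtained $d\,(L(f)-\frac12\log d)=U(V_1)+O(\varepsilon^{1+\theta})$.

It remains to pass from $V_1$ to $V_4$. For $1\leqslant j\leqslant3$ we have $U(V_{j+1})=d\,U(V_j)+\operatorname{Re}H(V_j)$. Keep the function $H$ fixed, and let the map defining $V_j$ vary in a fixed small ball around $g$. Then $H(V_j)$ is a holomorphic function on this ball. It is bounded by $C\varepsilon^\theta$ and vanishes at $g$. By the Schwarz lemma, its value at $f$ is $O(\varepsilon^{1+\theta})$.
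\end{proof}

Next we estimate $U$ by rescaling at a repelling cycle, a device familiar from the study of the bifurcation measure (see \cite{BE}).

\begin{lem}\label{LemCone}
If $x$ lies in the component of $\Omega(r)$ containing $p\in P_0$, then
$$\frac1C\,\sigma(x,p_f)^{2/\nu(p)}-C\varepsilon^{1+\theta}\leqslant U(x)\leqslant C\,\sigma(x,p_f)^{2/\nu(p)}+C\varepsilon^{1+\theta}.$$
\end{lem}

\begin{proof}
We may assume $\varepsilon>0$. Put $\nu=\nu(p)$ and $\lambda=d^{\nu/2}\geqslant d$. In the coordinates $w$ along the cycle of $p$, the map $g$ is linear with $|g'|=\lambda$, and $f-g=O(\varepsilon)$ in the $C^1$ norm. Let $x_j=f^j(x)$ and $y_j=|w(x_j)-w(f^j(p_f))|$. Let $k$ be the first integer such that $x_k\notin\Omega(r)$ or $d^{-k}\leqslant\varepsilon^2$.

Then $k=O(\log(1/\varepsilon))$, and $y_{j+1}=\lambda(1+O(\varepsilon))\,y_j$ for $j<k$. So $y_j$ is comparable to $\lambda^jy_0$ for $j\leqslant k$. As $y_k$ is bounded and $\lambda\geqslant d$, we get $d^{-j}y_j=O(d^{-k})$. Moreover $|h(x_j)|\leqslant C\varepsilon^\theta(y_j+\varepsilon)$ for $j<k$. Therefore
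\begin{align*}
U(x)&=d^{-k}U(x_k)-\sum_{j<k}d^{-j-1}h(x_j)\\
&=d^{-k}\Big(U_0(x_k)+O\big(\varepsilon^\theta\log(1/\varepsilon)\big)\Big)+O(\varepsilon^{1+\theta}).
\end{align*}
If $x_k\notin\Omega(r)$, then $U_0(x_k)$ and $y_k$ are comparable to $1$, and $d^{-k}=\lambda^{-2k/\nu}$ is comparable to $y_0^{2/\nu}$. Otherwise $d^{-k}\leqslant\varepsilon^2$, and both $U(x)$ and $y_0^{2/\nu}$ are $O(\varepsilon^{1+\theta})$. The lemma follows in both cases.
\end{proof}

Lemmas \ref{LemFirstOrder} and \ref{LemCone} together give Proposition \ref{ProExcess}.

\subsection{Infinitesimal rigidity: Proof of Theorem B}\label{subsec:rigidity}

We have to show that $\eta(f)$ controls the distance from $f$ to $\Fam$. Some care is needed, because the critical points of $g_0$ may be multiple or may be mapped onto each other.

In this subsection the sets $P$ and $P_0$ are those of $g_0$, and we use a coordinate in which $\infty\notin g_0^{-1}(P)$. Let $x\in g_0^{-1}(P)$, let $p=g_0^4(x)\in P_0$, and let $e=\nu(p)/\nu(x)$ be the local degree of $g_0^4$ at $x$. For $f$ near $g_0$ and $z$ near $x$, the Weierstrass preparation theorem gives
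\begin{equation}\label{EqPrep}
f^4(z)-p_f=W_{x,f}(z)\,E_{x,f}(z),
\end{equation}
where $W_{x,f}$ is a monic polynomial of degree $e$, the function $E_{x,f}$ does not vanish, and both are holomorphic in $f$. Using $f^5$ in place of $f^4$ gives the same polynomial, since $f$ is locally injective near $P_0$.

Let $x_f$ be the barycenter of the roots of $W_{x,f}$. For $x\in P_0$ this agrees with the previous notation. Put
$$\Phi_x(f)=W_{x,f}(z+x_f)-z^e .$$
This is a holomorphic function of $f$ with values in a space of polynomials, and it vanishes on $\Fam$. The functions $f\mapsto x_f$, for the three or four points of $P$ which parametrize $\Fam$, form a holomorphic left inverse of this parametrization. So $\Fam$ is a submanifold, and these functions are coordinates on it.

\begin{lem}\label{LemRoots}
We have $\Phi_x(f)=O(\eta(f))$ as $f\to g_0$.
\end{lem}

\begin{proof}
If $e=1$ then $\Phi_x=0$. Let $e\geqslant2$. Each critical value of $f^4$ arising near $x$ has the form $f^j(c)$, with $c$ critical and $1\leqslant j\leqslant4$, and it is close to $p$. Since $f$ is locally bi-Lipschitz near $P_0$, its distance to $p_f$ is comparable to $\sigma(f^4(c),p(c)_f)$, and $\nu(p(c))=\nu(p)\geqslant e$. So all these critical values are within $C\eta(f)^{e/2}$ of $p_f$.

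For small $t>C\eta(f)^{e/2}$, the preimage near $x$ of the disk of center $p_f$ and radius $t$ is therefore connected. It contains the roots of $W_{x,f}$, and by (\ref{EqPrep}) it is covered by $e$ disks of radius $O(t^{1/e})$ centered at these roots. Hence the roots are within $O(\eta(f)^{1/2})$ of $x_f$. Up to sign, the coefficients of $\Phi_x(f)$ are the elementary symmetric functions of their differences with $x_f$. The first one vanishes, and the others are $O(\eta(f))$.
\end{proof}

The next lemma is the infinitesimal form of Thurston's rigidity theorem for Latt\`es maps (compare \cite{DH,BE,BG}). We include the short proof in the form that we need.

\begin{lem}\label{LemTangent}
Let $\dot f$ be a tangent vector to $\Rat_d$ at $g_0$ which annihilates every $\Phi_x$. Then $\dot f$ is tangent to $\Fam$.
\end{lem}

\begin{proof}
Write $g=g_0$, take a path $f_t$ tangent to $\dot f$, and let $\dot x$ be the derivative of $x_{f_t}$ at $t=0$. We regard $\dot x$ as a constant vector field near $x$. Let $\xi_j$ be the meromorphic vector field $(\partial_tf_t^j|_{t=0})/(g^j)'$, and put $\xi=\xi_1$. Then $\xi$ is holomorphic outside the critical points, and $\xi_5=\xi+g^*\xi_4$.

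We write $\equiv$ at a point when two vector fields differ by one that is holomorphic and vanishes there. This relation is preserved by pulling back. By hypothesis, $W_{x,f_t}(z)=(z-x_{f_t})^e+O(t^2)$. Let $x\in g^{-1}(P)$, $y=g(x)$ and $p=g^4(y)$. Differentiating (\ref{EqPrep}) near $y$, and its analogue for $f^5$ near $x$, we get
$$\xi_4\equiv(g^4)^*\dot p-\dot y\ \text{ at }y,\qquad\xi_5\equiv(g^5)^*\dot p-\dot x\ \text{ at }x .$$
Therefore
\begin{equation}\label{EqField}
\xi\equiv g^*\dot y-\dot x\qquad\text{at every }x\in g^{-1}(P).
\end{equation}

The vectors tangent to $\Fam$ satisfy the hypothesis too. Subtracting one of them, we may assume that $\dot y=0$ at the points of $P$ which parametrize $\Fam$. This covers all of $P$, except when $g$ is rigid and $\ell=2$.

In that case $a^2\neq d$, since a real number $a$ with $a\Lambda\subset\Lambda$ is an integer. The quadratic differential $q$ has simple poles at the four points of $P$, and $q=a^{-2}g^*q$. Apply the residue theorem to the meromorphic $1$-form $\xi q$. By (\ref{EqField}),
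$$0=\Big(\frac d{a^2}-1\Big)\sum_{y\in P}\operatorname{Res}_y(\dot y\,q).$$
So $\dot y$ vanishes at the fourth point as well.

Now (\ref{EqField}) shows that $\xi$ is holomorphic on $\CC$ and vanishes on $P$. As $P$ has at least three points, $\xi=0$ and $\dot f=0$.
\end{proof}

\begin{pro}\label{ProLocal}
There is $c>0$ such that $L(f)-\frac12\log d\geqslant c\,\dist(f,\Fam)$ for every $f$ close to $g_0$. In particular $\Lat_d$ coincides with $\Fam$ near $g_0$.
\end{pro}

\begin{proof}
Otherwise there are maps $f_n\to g_0$, with nearest points $g_n\in\Fam$ and $\varepsilon_n=|f_n-g_n|>0$, such that $L(f_n)-\frac12\log d=o(\varepsilon_n)$. After extraction, $(f_n-g_n)/\varepsilon_n$ converges to a unit vector $\dot f$ orthogonal to $\Fam$ at $g_0$.

Proposition \ref{ProExcess} gives $\eta(f_n)=o(\varepsilon_n)$. By Lemma \ref{LemRoots} we get $\Phi_x(f_n)=o(\varepsilon_n)$, while $\Phi_x(g_n)=0$. So $\dot f$ annihilates every $\Phi_x$, which contradicts Lemma \ref{LemTangent}.
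\end{proof}

We can now conclude the proof of Theorem B. Point \textbf{(i)} holds near every Latt\`es map by Proposition \ref{ProLocal}, and near every other map by \textbf{(F3)}. So it holds on compact sets.

For \textbf{(ii)}, assume that $d$ is not a square. By Theorem A and Remark \ref{RemValue}, every sequence with $L(f_n)\to\frac12\log d$ has a subsequence which converges, after conjugation, to a Latt\`es map. All Latt\`es maps of degree $d$ are rigid, so their classes are isolated from each other by Proposition \ref{ProLocal}. Hence there are finitely many classes, represented by $g_1,\dots,g_r$.

Moreover there is $c_0>0$ such that every $f$ with $L(f)-\frac12\log d\leqslant c_0$ has a conjugate in a small neighborhood of some $g_i$, where Proposition \ref{ProLocal} applies. This conjugate is within $O(L(f)-\frac12\log d)$ of $\gamma\circ g_i\circ\gamma^{-1}$, for a M\"obius map $\gamma$ close to the identity. Conjugating by $\gamma^{-1}$ gives $\widetilde f$. When $L(f)-\frac12\log d>c_0$, the estimate holds with a large $C_d$ because the distance is bounded.

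For \textbf{(iii)}, assume that $\ell=2$. Then $\nu=2$ on $P$, and the critical points are simple, so they move holomorphically. Each difference $f^4(c)-p(c)_f$ is a holomorphic function of $f$ which vanishes on $\Fam$. Thus $\eta(f)=O(\dist(f,\Fam))$, and we conclude by Propositions \ref{ProExcess} and \ref{ProLocal}.

\section{Further examples}\label{sec:examples}

Remark \ref{RemValue} gives the following values, which show that $L_\infty(d)$ is not monotone in $d$.
$$\begin{array}{c|c|c}
d & \text{extremal list} & L_\infty(d)\\ \hline
4 & (2,2) & \log2\\
5 & (2,3) & (2\log2+3\log3)/5\\
6 & (3,3) & \log3\\
7 & (3,4) & (3\log3+4\log4)/7\\
8 & (4,4) & \log4\\
9 & (3,3,3) & \log3\\
10 & (3,3,4) & (6\log3+4\log4)/10
\end{array}$$
Up to degree $8$, the extremal sequences can be taken in the McMullen family.

\begin{pro}
Let $4\leqslant d\leqslant8$, $d_1=\lfloor d/2\rfloor$ and $d_2=d-d_1$. Then
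$$\lim_{\lambda\to0}L\big(z^{d_1}+\lambda/z^{d_2}\big)=L_\infty(d).$$
\end{pro}

\begin{proof}
Conjugation by $1/z$ turns this map into $z^{d_1}/(1+\lambda z^d)$. This is the map $f_s$ of Subsection \ref{subsec:upper} with $|\lambda|=e^{-sx_1d}$, except that $e^{-sx_1}$ is multiplied by a number of modulus $1$. Such a factor changes nothing in the proof of Proposition \ref{ProUpper}. So the maps degenerate and the upper limit is at most $L_\infty(d)$. The lower limit is at least $L_\infty(d)$ by definition.
\end{proof}

For instance, the dimension of the measure of maximal entropy of $z^2+\lambda/z^2$ tends to $2$ as $\lambda\to0$, although these maps accumulate on no Latt\`es map in moduli space. In degree $5$, along every degenerating sequence,
$$\limsup\,\dim\mu_{f_n}\leqslant\frac{5\log5}{\log108}=1.718\dots,$$
and the Cantor sets of circles of $z^2+\lambda/z^3$ realize this value in the limit.

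\end{document}
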